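\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Ollivier Curvature and Entropy Contraction:\\
The Sharp Bound, Unweighted Graphs and Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much entropy contraction follows from positive Ollivier
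curvature. Peres and Tetali conjectured that curvature $\kappa$ forces a modified
log-Sobolev constant of order at least $\kappa$. Salez and Youssef conjectured that it
forces a log-Sobolev constant of order at least $\kappa/\log(1/p)$, where $p$ is the
smallest transition probability. M\"unch refuted both statements using weighted
birth-death chains, which leaves the question of what the correct statement is. We prove
that every reversible chain with curvature $\kappa$ has log-Sobolev constant at least
\[
  \frac{\kappa^{3/2}}{400\,\log(1+4\sqrt\kappa/p)},
\]
and that this is optimal up to an absolute constant for all small $\kappa$ and $p$. Unless
$p$ is exponentially small in $1/\kappa$, the same expression is the optimal bound for the
half-step and full-step entropy contraction coefficients and for the modified log-Sobolev
constant. We also show that weights are not the reason the conjectures fail. We construct
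(a) unweighted graphs on which both fail by a power of the degree, and (b) Cayley graphs on
which the lazy simple random walk has curvature at least $1/50$ and vanishing modified
log-Sobolev constant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Path coupling is one of the simplest ways to show that a Markov chain mixes rapidly. One
checks that two copies of the chain, started at adjacent states, can be coupled so that
their expected distance after one step is at most $1-\kappa$. Following Ollivier
\cite{Oll09}, the chain is then said to have curvature at least $\kappa$. This local
condition gives a spectral gap of at least $\kappa$, as well as concentration and
transport-entropy inequalities \cite{Oll09,ELL17,FS18}.

On a Riemannian manifold, positive Ricci curvature also gives a log-Sobolev inequality.
Peres and Tetali conjectured a discrete analogue: the modified log-Sobolev constant should
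be at least $c\kappa$ (see \cite{ELL17}). This is true if the chain also has non-negative
sectional curvature \cite{Mun23,CMS25}, but M\"unch \cite{Mun23} found a counterexample on
three states. Salez and Youssef \cite{SY25} then proved that Bakry--\'Emery curvature
$\kappa$ implies a log-Sobolev constant of at least $c\kappa/\log(1/p)$, and conjectured the
same for Ollivier curvature. M\"unch \cite{Mun25} disproved this too, with birth-death
chains of growing length.

Two questions remain. First, what is the best lower bound that does follow from $\kappa$
and $p$? Second, the counterexamples rely on transition probabilities and stationary
probabilities of very different sizes. Do the conjectures hold when all edges have the same
weight, or at least for random walks on groups? We answer the first question up to an
absolute constant. We answer the second negatively for both conjectures on unweighted
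graphs, and for the Peres--Tetali conjecture on Cayley graphs.

Our starting point is the mechanism that Caputo, Chen, Gu and Polyanskiy \cite{CCGP24}
extracted from M\"unch's three-state chain and used to separate several notions of entropy
contraction. A distribution on a very rare state has large relative entropy, and it loses
almost none of it for as long as it moves among states that are about equally rare. We call
such a collection of states a \emph{buffer}. All our examples are obtained by building a
buffer inside a positively curved chain. Our lower bound comes from the converse question:
how rare can a set be if the chain is slow to leave it?

\medskip
\textbf{Organization.} The rest of the introduction recalls the contraction constants and
states the results. Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:examples} contains the examples, which are summarized in
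Table~\ref{tab:examples}. Section~\ref{sec:comments} relates the arguments to earlier work
and lists what is not settled here.

\medskip
\textbf{Notation.} Throughout, $P$ is an irreducible Markov kernel on a finite set $\cX$
with at least two elements, reversible with respect to $\pi$. It is \emph{lazy} if
$P(x,x)\ge\frac12$ for all $x$. Distinct states $x,y$ are adjacent if $P(x,y)>0$. We write
$\dist$ for the resulting graph distance, and $\Lip$ and $W_1$ for the associated Lipschitz
seminorm and Wasserstein distance. The number $p\in(0,1]$ is a lower bound for $P(x,y)$ over
adjacent pairs. We write $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence. The letters
$c,C$ denote positive absolute constants whose values may change.

\subsection{Contraction constants and curvature}\label{sec:intro:constants}

The Dirichlet form of $P$ is
\begin{equation}\label{eq:dirichlet}
  \cE(f,g)=\pi[f(I-P)g]
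  =\frac12\sum_{x,y}\pi(x)P(x,y)\,(f(x)-f(y))(g(x)-g(y)).
\end{equation}
Let $\Ent(f)=\pi[f\log f]-\pi[f]\log\pi[f]$. The spectral gap $\lambda$, the log-Sobolev
constant $\rho$, the modified log-Sobolev constant $\rho_0$ and the full-step contraction
coefficient $\delta$ are the largest numbers for which
\begin{align*}
  \lambda\Var(f)&\le\cE(f,f), &
  \rho\Ent(f)&\le\cE(\sqrt f,\sqrt f),\\
  \rho_0\Ent(f)&\le\cE(f,\log f), &
  \delta\Ent(f)&\le\Ent(f)-\Ent(Pf)
\end{align*}
hold for all positive $f$. If $P=KK^*$ for a Markov kernel $K$ with reverse channel $K^*$,
the half-step coefficient $\alpha$ is the largest number such that
$D(\nu K\|\pi K)\le(1-\alpha)D(\nu\|\pi)$ for all $\nu$. Every lazy $P$ has such a
factorization, and for any factorization
\begin{equation}\label{eq:chain}
  \rho\le\alpha\le\delta\le\rho_0\le2\lambda .
\end{equation}
See \cite{CCGP24} for these facts and their history. In particular, a lower bound on $\rho$
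and an upper bound on $\rho_0$ apply to all four entropy constants.

For $\kappa\in(0,1]$, the kernel $P$ has \emph{curvature at least $\kappa$} if
$W_1(P(x,\cdot),P(y,\cdot))\le1-\kappa$ for all adjacent $x,y$. By duality this is
equivalent to
\begin{equation}\label{eq:curv}
  \Lip(Pg)\le(1-\kappa)\Lip(g)\qquad\text{for all }g:\cX\to\bR .
\end{equation}
Applying \eqref{eq:curv} to an eigenfunction gives $\lambda\ge\kappa$.

\subsection{Main results}\label{sec:intro:results}

Set
\begin{equation}\label{eq:Lambda}
  \Lambda(\kappa,p)=\log\Big(1+\frac{4\sqrt\kappa}{p}\Big).
\end{equation}

\begin{theorem}[Lower bound]\label{thm:lower}
If $P$ has curvature at least $\kappa$, then
\[
  \rho\ge\frac{\kappa^{3/2}}{400\,\Lambda(\kappa,p)} .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:optimal}
For all $0<\kappa\le\frac1{64}$ and $0<p\le\frac1{256}$ there is a lazy reversible chain
with curvature at least $\kappa$ and all non-zero transition probabilities at least $p$,
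such that $\rho\le C\kappa^{3/2}/\Lambda(\kappa,p)$. If $p\ge e^{-1/\kappa}$, the same
upper bound holds for $\rho_0$.
\end{theorem}

Thus the worst-case value of $\rho$ has order $\kappa p$ when $p\ge\sqrt\kappa$, and order
$\kappa^{3/2}/\log(1/p)$ when $p\le\kappa$. For comparison, the general inequality
$\rho\ge\lambda/(2+\log(1/\min\pi))$ of \cite{DSC96}, together with the diameter bound
$2/\kappa$ of \cite{Oll09}, gives only $\rho\ge c\kappa^2/\log(2/p)$.

Let $G$ be a connected simple graph with all degrees at most $d$. The \emph{walk on $G$ with
degree bound $d$} moves along each edge with probability $\frac1{2d}$, and otherwise stays
put. Its stationary distribution is uniform. If $G$ is $d$-regular this is the lazy simple
random walk, and in general it is the lazy simple random walk on $G$ made $d$-regular by
adding loops.

\begin{theorem}[Unweighted graphs and Cayley graphs]\label{thm:graphs}
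\leavevmode
\begin{enumerate}
\item[(a)] For all integers $n\ge2$ and $4\le q\le e^{n^2}$ there is a graph on which the
walk with degree bound $d=21n^2q$ has curvature at least $\kappa=1/(84n^2)$ and satisfies
$\rho_0\le C/(n^3\log q)$. In particular, $\rho_0\le C\kappa/\sqrt d$ for $q=4$, and
$\rho_0\le C\kappa^{3/2}/\log d$ for $q\ge n$.
\item[(b)] There are Cayley graphs of degree $d\to\infty$ on which the lazy simple random
walk has curvature at least $\frac1{50}$, while
\[
  \delta\le\frac{C}{\log d},\qquad \rho_0\le\frac{C\log\log d}{\log d}.
\]
\end{enumerate}
\end{theorem}

By \eqref{eq:chain}, part (a) with $q=4$ contradicts both conjectures, and with $q\ge n$ it
matches Theorem~\ref{thm:lower}. Part (b) contradicts the Peres--Tetali conjecture, and its
bound on $\delta$ matches Theorem~\ref{thm:lower} at constant curvature.

The proof of Theorem~\ref{thm:lower} also bounds the uniform mixing time. Let $t_\infty$ be
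the first time $t$ at which $|e^{t(P-I)}(x,y)/\pi(y)-1|\le e^{-2}$ for all $x,y$.

\begin{corollary}[Uniform mixing from path coupling]\label{cor:mixing}
If $P$ has curvature at least $\kappa$, then $t_\infty\le C\kappa^{-3/2}\log(2/p)$. This
order is attained by the graphs in Theorem~\ref{thm:graphs}(a) with $q\ge n$.
\end{corollary}

\section{Lower bounds from curvature}\label{sec:lower}

In this section $P$ has curvature at least $\kappa$. For a non-empty set $A\subsetneq\cX$,
the Dirichlet eigenvalue
\[
  \lambda(A)=\min\big\{\cE(\varphi,\varphi):\ \pi[\varphi^2]=1,\
  \varphi=0\text{ outside }A\big\}
\]
measures how quickly the chain leaves $A$. Taking $\varphi$ supported on one point shows
$\lambda(A)\le1$. For admissible $\varphi$, Cauchy--Schwarz gives
$\Var(\varphi)\ge1-\pi(A)$, so
\begin{equation}\label{eq:lambdaA}
  \lambda(A)\ge\kappa\,(1-\pi(A)).
\end{equation}
The main step is the following limit on how rare a buffer can be.

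\begin{proposition}[Faber--Krahn inequality]\label{prop:FK}
Let $\emptyset\ne A\subsetneq\cX$ and $s=\sqrt{2\lambda(A)}$. Then
\[
  \log\frac1{\pi(A)}\le\log2+\frac{2s}{\kappa}\log\Big(1+\frac{4s}{p}\Big).
\]
\end{proposition}

The proof separates the two factors on the right. A bound of order $s/\kappa$ controls the
distance from $A$ to a typical state, and $\log(1+4s/p)$ controls the growth of the measure
per unit of distance. The ordinary distance to $A$ need not obey the second bound, so we
replace it by a modified distance function.

\subsection{Two lemmas}

The first lemma is the transport-information inequality of Fathi and Shu \cite{FS18}. We
include its short proof because we also need the intermediate estimate.

\begin{lemma}\label{lem:TI}
Let $\pi[\varphi^2]=1$, $\nu=\varphi^2\pi$ and $s=\sqrt{2\cE(\varphi,\varphi)}$. For every
$g:\cX\to\bR$,
\[
  |\nu[(P-I)g]|\le s\Lip(g),\qquad |\nu[g]-\pi[g]|\le\frac s\kappa\Lip(g).
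\]
\end{lemma}

\begin{proof}
By \eqref{eq:dirichlet} and Cauchy--Schwarz,
\begin{align*}
  |\nu[(P-I)g]|=|\cE(\varphi^2,g)|
  &\le\frac{\Lip(g)}2\sum_{x,y}\pi(x)P(x,y)\,
     |\varphi(x)-\varphi(y)|\,|\varphi(x)+\varphi(y)|\\
  &\le\Lip(g)\sqrt{\cE(\varphi,\varphi)}\,\sqrt{2\pi[\varphi^2]} .
\end{align*}
This is the first inequality. By \eqref{eq:curv}, $P^kg\to\pi[g]$, and therefore
$\pi[g]-\nu[g]=\sum_{k\ge0}\nu[(P-I)P^kg]$. Apply the first inequality to each term and use
$\Lip(P^kg)\le(1-\kappa)^k\Lip(g)$.
\end{proof}

\begin{lemma}[Modified distance function]\label{lem:barrier}
For every non-empty $A\subseteq\cX$ there is $f:\cX\to[0,\infty)$ with $\Lip(f)\le1$ such
that
\begin{enumerate}
\item[(i)] $(P-I)f=\kappa f$ on $A$;
\item[(ii)] $(P-I)f\le\kappa f$ on $\cX$;
\item[(iii)] every $x\notin A$ has a neighbor $y$ with $f(y)=f(x)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of non-negative functions on $A$ that are $1$-Lipschitz for
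$\dist$. It is complete in the supremum norm. For $g\in\mathcal L$ define
\[
  (Sg)(x)=\min_{a\in A}\big(g(a)+\dist(a,x)\big),\qquad x\in\cX .
\]
This is a non-negative $1$-Lipschitz extension of $g$, and $S$ does not increase supremum
distances. By \eqref{eq:curv}, the map $g\mapsto(1+\kappa)^{-1}(PSg)|_A$ sends $\mathcal L$
to itself. It is a strict contraction, so it has a fixed point $g$. Put $f=Sg$. Then
$Pf=(1+\kappa)f$ on $A$, which is (i).

Let $x\notin A$, and choose $a\in A$ with $f(x)=f(a)+\dist(a,x)$. Since $\Lip(Pf)\le1$,
\[
  Pf(x)\le Pf(a)+\dist(a,x)=(1+\kappa)f(a)+\dist(a,x)\le(1+\kappa)f(x).
\]
This proves (ii). If $y$ is the vertex after $x$ on a shortest path from $x$ to $a$, then
$f(y)\le f(a)+\dist(a,y)=f(x)-1$. Equality holds because $\Lip(f)\le1$, which proves (iii).
\end{proof}

\subsection{Proof of the Faber--Krahn inequality}

\begin{proof}[Proof of Proposition~\ref{prop:FK}]
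Let $f$ be given by Lemma~\ref{lem:barrier}.

\textbf{Upper bound on $\pi[f]$.} Let $\varphi$ attain $\lambda(A)$ and put
$\nu=\varphi^2\pi$. Since $\nu$ is supported on $A$, property (i) and Lemma~\ref{lem:TI}
give $\kappa\,\nu[f]=\nu[(P-I)f]\le s$. By the second part of Lemma~\ref{lem:TI},
\begin{equation}\label{eq:meanf}
  \pi[f]\le\nu[f]+\frac s\kappa\le\frac{2s}\kappa .
\end{equation}

\textbf{Lower bound on $\pi(A)$.} Let $\theta=\log(1+4s/p)$ and $\psi=e^{-\theta f}$. As
$\psi$ is a decreasing function of $f$, we have $\pi[\psi f]\le\pi[\psi]\pi[f]$. So (ii) and
\eqref{eq:meanf} give
\begin{equation}\label{eq:up}
  \pi[\psi\,(P-I)f]\le\kappa\,\pi[\psi f]\le2s\,\pi[\psi].
\end{equation}
On the other hand, by \eqref{eq:dirichlet},
\[
  \pi[\psi\,(P-I)f]=\sum_{\{x,y\}}\pi(x)P(x,y)\,(\psi(y)-\psi(x))(f(x)-f(y)),
\]
where the sum is over unordered adjacent pairs and every term is non-negative. For each
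$x\notin A$ keep only the pair $\{x,y\}$ provided by (iii). These pairs are distinct,
because $x$ is the endpoint with the larger value of $f$. Hence
\begin{equation}\label{eq:down}
  \pi[\psi\,(P-I)f]\ge\sum_{x\notin A}\pi(x)\,p\,(e^\theta-1)\psi(x)
  =4s\,\pi[\psi\one_{A^c}].
\end{equation}
We have $s>0$ by \eqref{eq:lambdaA}, so \eqref{eq:up} and \eqref{eq:down} imply
$\pi[\psi\one_{A^c}]\le\frac12\pi[\psi]$. Using $\psi\le1$, Jensen's inequality and
\eqref{eq:meanf}, we conclude that
\[
  \pi(A)\ge\pi[\psi\one_A]\ge\tfrac12\pi[\psi]\ge\tfrac12e^{-\theta\pi[f]}
  \ge\tfrac12e^{-2s\theta/\kappa}. \qedhere
\]
\end{proof}

If $\pi(A)\le\frac14$, then $\log2\le\frac12\log(1/\pi(A))$, and Proposition~\ref{prop:FK}
becomes
\begin{equation}\label{eq:FKsmall}
  \log\frac1{\pi(A)}\le\frac{4s}\kappa\log\Big(1+\frac{4s}p\Big),
  \qquad s=\sqrt{2\lambda(A)} .
\end{equation}

\subsection{Log-Sobolev constant and uniform mixing time}

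The passage from sets to functions is the standard truncation argument
\cite{BCLS95,GMT06}.

\begin{lemma}\label{lem:trunc}
Suppose that $\log(1/\pi(A))\le B\,\lambda(A)$ whenever $0<\pi(A)\le\frac14$. Then
$1/\rho\le48B+5/\lambda$.
\end{lemma}

\begin{proof}
Let $h\ge0$ with $\pi[h^2]=1$. For $k\ge1$ put $A_k=\{h>2^k\}$ and
$h_k=\min\{(h-2^k)_+,2^k\}$. Then $\pi(A_k)\le4^{-k}$, and $h_k$ vanishes outside $A_k$ and
equals $2^k$ on $A_{k+1}$. Therefore
\[
  B\,\cE(h_k,h_k)\ge k\log4\cdot4^k\,\pi(A_{k+1}).
\]
Also $\sum_k\cE(h_k,h_k)\le\cE(h,h)$, since $\sum_k|h_k(x)-h_k(y)|\le|h(x)-h(y)|$.
Splitting $\cX$ into $\{h\le4\}$ and the sets $A_{k+1}\setminus A_{k+2}$, we get
\[
  \Ent(h^2)\le\log16+\sum_{k\ge1}4^{k+2}(k+2)\log4\cdot\pi(A_{k+1})
  \le\log16+48B\,\cE(h,h).
\]
By homogeneity and $\cE(|h|,|h|)\le\cE(h,h)$, every real function $h$ satisfies
\[
  \Ent(h^2)\le48B\,\cE(h,h)+\log16\cdot\pi[h^2].
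\]
Rothaus's lemma \cite{Rot85} states that $\Ent(h^2)\le\Ent(\bar h^2)+2\pi[\bar h^2]$ for
$\bar h=h-\pi[h]$. Apply the last display to $\bar h$, and use
$\pi[\bar h^2]\le\cE(h,h)/\lambda$ and $2+\log16<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $0<\pi(A)\le\frac14$ and $s=\sqrt{2\lambda(A)}$. By \eqref{eq:lambdaA},
$s\ge\sqrt\kappa$. The function $s\mapsto s^{-1}\log(1+4s/p)$ is decreasing, so
\eqref{eq:FKsmall} gives
\[
  \frac{\log(1/\pi(A))}{\lambda(A)}\le\frac{8}{\kappa s}\log\Big(1+\frac{4s}p\Big)
  \le\frac{8\Lambda(\kappa,p)}{\kappa^{3/2}} .
\]
Lemma~\ref{lem:trunc} now gives $1/\rho\le384\,\Lambda(\kappa,p)\kappa^{-3/2}+5/\kappa$.
Finally, $\Lambda(\kappa,p)\ge\log(1+4\sqrt\kappa)\ge\sqrt\kappa$, so the last term is at
most $5\Lambda(\kappa,p)\kappa^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
The spectral profile bound \cite[Theorem 1.1]{GMT06} states that
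\[
  t_\infty\le\int_{4\min\pi}^{4e^2}\frac{2\,dv}{v\,\Phi(v)},
\]
where $\Phi(v)$ is the infimum of $\cE(g,g)/\Var(g)$ over non-constant $g\ge0$ whose
support has measure at most $v$. We always have $\Phi(v)\ge\kappa$. Put $L=\log(7/p)$. For
$v\le\frac14$, inequality \eqref{eq:FKsmall} and $s\le\sqrt2$ give
\[
  \Phi(v)\ge\min_{0<\pi(A)\le v}\lambda(A)\ge\frac{\kappa^2\log^2(1/v)}{32L^2}.
\]
Use the first bound when $\log(1/v)\le L/\sqrt\kappa$ and the second otherwise. Each part of
the integral is at most $CL\kappa^{-3/2}$.

Conversely, $t_\infty\ge c/\rho$ for every reversible chain \cite[Corollary 3.11]{DSC96}.
The last assertion therefore follows from Theorem~\ref{thm:graphs}(a), which is proved
below.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Example & Description & Curvature at least & Upper bound\\ \hline
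\ref{ex:bd} & Birth-death chain & $\kappa$
  & $\rho\le C\kappa^{3/2}/\Lambda(\kappa,p)$\\ \hline
\ref{ex:tail} & Hamming graph with a tail & $1/(84n^2)$
  & $\rho_0\le C/(n^3\log q)$\\ \hline
\ref{ex:cayley} & Cayley graph of a lamplighter group & $1/50$
  & $\rho_0\le C\log\log d/\log d$\\ \hline
\end{tabular}
\caption{The examples of Section~\ref{sec:examples}. They prove
Theorems~\ref{thm:optimal}, \ref{thm:graphs}(a) and \ref{thm:graphs}(b), respectively.}
\label{tab:examples}
\end{table}

\subsection{Buffers}\label{sec:examples:buffer}

We will use the following consequence of the data processing inequality. If $f\ge0$ and
$\nu=f\pi/\pi[f]$, then for every non-empty set $A$,
\begin{equation}\label{eq:dpi}
  \frac{\Ent(f)}{\pi[f]}=D(\nu\|\pi)\ge\nu(A)\log\frac1{\pi(A)}-\log2 .
\end{equation}
The next lemma is a version, for long buffers, of the test-function computations in
\cite{Mun23,CCGP24}.

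\begin{lemma}[Buffer lemma]\label{lem:buffer}
Let $h:\cX\to\{0,1,\dots,n\}$ be $1$-Lipschitz. Write $A_i=\{h=i\}$, $A=\{h\ge1\}$ and
$u=\log(1/\pi(A))$. Suppose that $u\ge\log16$ and
\[
  \frac{\pi(A)}{3n}\le\pi(A_i)\le\frac{3\pi(A)}n\qquad\text{for }1\le i\le n.
\]
Then
\[
  \rho\le\frac{C}{n^2u},\qquad \rho_0\le\frac C{n^2u}+\frac C{n^5}.
\]
\end{lemma}

\begin{proof}
For $0\le i<n$ let $Q_i=\sum_{x\in A_{i+1},\,y\in A_i}\pi(x)P(x,y)$. Then
$Q_i\le\pi(A_{i+1})\le3\pi(A)/n$, and no transition skips a level.

\textbf{Upper bound on $\rho$.} We have $\cE(h,h)=\sum_iQ_i\le\pi(A)$ and
$\pi[h^2]\ge\pi(A)n^2/9$. Since $h$ vanishes outside $A$, we also have
$\Ent(h^2)\ge u\,\pi[h^2]$. So $\rho\le9/(n^2u)$.

\textbf{Upper bound on $\rho_0$.} Let $f=h^4$ on $A$, and $f=\pi(A)$ on $A_0$. For $i\ge1$,
\[
  \big((i+1)^4-i^4\big)\log\frac{(i+1)^4}{i^4}\le4(i+1)^3\cdot\frac4i\le128\,i^2 .
\]
The corresponding quantity between levels $0$ and $1$ is $(1-\pi(A))u\le u$. Hence
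\[
  \cE(f,\log f)\le\frac{3\pi(A)}n\,(43n^3+u).
\]
Next, $\pi[f]\ge\pi(A)n^4/15$, and $\pi[f\one_A]\ge\pi(A)\ge\pi[f\one_{A_0}]$. By
\eqref{eq:dpi},
\[
  \Ent(f)\ge\Big(\frac u2-\log2\Big)\pi[f]\ge\frac{u\,\pi(A)\,n^4}{60}.
\]
Dividing the two bounds completes the proof.
\end{proof}

\subsection{Birth-death chains}\label{sec:examples:bd}

The first example consists of a slow stretch, along which the measure falls steeply,
followed by a fast stretch that serves as the buffer. It follows the pattern of
\cite{Mun25}, with the two parameters chosen to meet Theorem~\ref{thm:lower}.

\begin{example}[A birth-death chain]\label{ex:bd}
Let $n\ge2$ be even, $\kappa=1/(16n^2)$ and $0<p\le\frac1{256}$. Let
$\cX=\{0,1,\dots,2n\}$, and put $r_k=p$ for $k\le n$ and $r_k=\frac18$ for $k>n$. Define
\[
  P(k,k+1)=r_k\quad(0\le k<2n),\qquad P(k,k-1)=r_k+\kappa k\quad(0<k\le2n),
\]
with the remaining probability on $P(k,k)$. Since $\kappa k\le\frac1{16}$, the chain is
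lazy, and all its non-zero transition probabilities are at least $p$.
\end{example}

\begin{proposition}[A birth-death chain]\label{prop:bd}
The chain in Example~\ref{ex:bd} has curvature at least $\kappa$, and
\[
  \rho\le\frac{C\kappa^{3/2}}{\Lambda(\kappa,p)},\qquad
  \rho_0\le\frac{C\kappa^{3/2}}{\Lambda(\kappa,p)}+C\kappa^{5/2}.
\]
\end{proposition}

\begin{proof}
\textbf{Lower bound on the curvature.} Let $b_k=P(k,k-1)-P(k,k+1)$, where a transition
that leaves $\cX$ has probability zero. Then $b_0=-p$, $b_k=\kappa k$ for $0<k<2n$, and
$b_{2n}=\frac18+2n\kappa$. In all cases $b_{k+1}-b_k\ge\kappa$. By laziness,
$P(k+1,\cdot)$ stochastically dominates $P(k,\cdot)$. Their $W_1$ distance is therefore the
difference of their means, which is $1-(b_{k+1}-b_k)\le1-\kappa$.

\textbf{Upper bounds on $\rho$ and $\rho_0$.} Let $h(k)=(k-n)_+$ and $A=\{n+1,\dots,2n\}$.
For $n<k<2n$, detailed balance gives
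\[
  \frac{\pi(k)}{\pi(k+1)}=1+8\kappa(k+1)\in\Big[1,1+\frac1n\Big].
\]
So the probabilities of the states in $A$ are within a factor $e$ of each other. For
$1\le k\le n$ we have $\pi(k-1)/\pi(k)=1+\kappa k/p$. In particular $\pi$ is decreasing on
$\{0,\dots,n\}$, whence $\pi(n/2)\le2/n$. Using $\kappa n/2=\sqrt\kappa/8$ and
$\pi(n+1)\le8p\,\pi(n)$, we obtain
\[
  \pi(A)\le n\,\pi(n+1)\le16p\,\Big(1+\frac{\sqrt\kappa}{8p}\Big)^{-n/2}.
\]
Since $\log(1+t/32)\ge\frac1{32}\log(1+t)$ for $t\ge0$, this shows
\[
  u=\log\frac1{\pi(A)}\ge\log16+\frac n{64}\,\Lambda(\kappa,p).
\]
Now apply Lemma~\ref{lem:buffer} with $n=1/(4\sqrt\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $n\ge2$ be the largest even integer with $\kappa':=1/(16n^2)\ge\kappa$. Then
$\kappa'\le4\kappa$ and $\Lambda(\kappa',p)\ge\Lambda(\kappa,p)$. Apply
Proposition~\ref{prop:bd} with $\kappa'$. If $p\ge e^{-1/\kappa}$, then
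$\Lambda(\kappa,p)\le C/\kappa$, and the term $C\kappa^{5/2}$ is absorbed by the first one.
\end{proof}

\subsection{Unweighted graphs}\label{sec:examples:unweighted}

We first describe how we compute curvature for the walk on a graph with degree bound $d$.
Fix an edge $xy$, and choose a partial matching between the neighbors of $x$ and the
neighbors of $y$. A \emph{move} is one of the following:
\begin{itemize}
\item $(x,y)\to(x',y')$, where $x'$ is matched with $y'$;
\item $(x,y)\to(x',y)$, where $x'$ is an unmatched neighbor of $x$;
\item $(x,y)\to(x,y')$, where $y'$ is an unmatched neighbor of $y$.
\end{itemize}
The \emph{score} of a move is $1$ minus the distance between the two resulting vertices.
There are at most $2d$ moves. Performing each with probability $\frac1{2d}$, and otherwise
staying at $(x,y)$, is a coupling of $P(x,\cdot)$ and $P(y,\cdot)$. Therefore:
\begin{equation}\label{eq:score}
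  \text{if every edge has a matching of total score at least $\sigma$, the curvature is at
  least }\frac\sigma{2d}.
\end{equation}
An unmatched move scores at least $-1$, and a matched move that ends at adjacent vertices
scores $0$. If $xy$ lies in a clique of size $m$, we can match each of the other $m-2$
vertices of the clique with itself and leave $x\to y$ and $y\to x$ unmatched. The moves
inside the clique then score $m$ in total.

In the next example the steep stretch is replaced by a Hamming graph, in which a single
point is exponentially rare. The buffer is a chain of cliques attached at that point.

\begin{example}[A Hamming graph with a tail]\label{ex:tail}
Let $n\ge2$ and $q\ge4$, and put
\[
  M_j=q\big(8n^2-(n+j)^2\big)\in[4n^2q,\,7n^2q],\qquad 0\le j\le n.
\]
The \emph{tail} consists of disjoint cliques $F_1,\dots,F_n$ with $|F_j|=M_j$, where every
vertex of $F_j$ is joined to every vertex of $F_{j+1}$. The \emph{body} is the set
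\[
  H=\bZ_q^n\times F_1\times\{1,\dots,M_0\},
\]
in which two vertices are joined if they differ in exactly one of their $n+2$ coordinates.
Finally, each $z\in F_1$ is joined to the $M_0$ vertices $(0,z,w)$ of $H$. All degrees are
at most $d=21n^2q$.
\end{example}

The purpose of the last coordinate of $H$ is to make the junction asymmetric without using
weights. A vertex of $F_1$ has $M_0$ edges into the body, while a vertex of the body has at
most one edge into the tail.

\begin{proposition}[A Hamming graph with a tail]\label{prop:tail}
The walk with degree bound $d$ on the graph in Example~\ref{ex:tail} has curvature at least
$1/(84n^2)$, and $\rho_0\le C/(n^3\log q)+C/n^5$.
\end{proposition}

\begin{proof}
\textbf{Lower bound on the curvature.} We check the four types of edges.
\begin{enumerate}
\item[(1)] \emph{An edge inside $H$.} It lies in a clique obtained by varying one
coordinate, and this clique has size at least $q$. Match identical changes of any other
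coordinate; these moves score $0$. Each endpoint has at most one neighbor in the tail. The
total score is at least $q-2$.

\item[(2)] \emph{An edge $zz'$ inside $F_j$.} The clique $F_j$ scores $M_j$. The neighbors
of $z$ and $z'$ in the other cliques of the tail coincide, and we match each with itself. If
$j=1$, we also match $(0,z,w)$ with $(0,z',w)$, which scores $0$. The total score is at
least $M_j$.

\item[(3)] \emph{An edge between $x\in F_j$ and $y\in F_{j+1}$.} The clique
$F_j\cup F_{j+1}$ scores $M_j+M_{j+1}$. Outside it, $x$ has $M_{j-1}$ neighbors (in $H$, if
$j=1$). The vertex $y$ has $M_{j+2}$ neighbors outside it if $j\le n-2$, and none if
$j=n-1$. Leave all of these unmatched. The formula for $M_j$ gives a non-negative value at
$j=n+1$, so in both cases the total score is at least
\[
  q\big((n+j-1)^2+(n+j+2)^2-(n+j)^2-(n+j+1)^2\big)=4q .
\]

\item[(4)] \emph{An edge between $x=(0,z,w)$ and $y=z\in F_1$.} The vertex $z$ and the
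vertices $(0,z,w')$ form a clique, which scores $M_0+1$. For $z'\ne z$, match $(0,z',w)$
with $z'$; this scores $0$. There remain $n(q-1)$ neighbors of $x$ and $M_2$ neighbors of
$y$. The total score is at least $M_0-M_2-nq=(3n+4)q$.
\end{enumerate}
Every total is at least $q-2\ge q/2$. By \eqref{eq:score}, the curvature is at least
$q/(4d)=1/(84n^2)$.

\textbf{Upper bound on $\rho_0$.} Let $h=0$ on $H$ and $h=j$ on $F_j$, and let $A$ be the
tail. The sizes of the cliques are within a factor $2$ of each other. Moreover
$|A|\le7n^3q$ and $|H|\ge16n^4q^2\cdot q^n$, so $\log(1/\pi(A))\ge n\log q\ge\log16$. Apply
Lemma~\ref{lem:buffer}.
\end{proof}

When $\log q\le n^2$, the term $C/n^5$ is absorbed by the first one. For $q=4$ we have
$d=84n^2$, and for $q\ge n$ we have $\log d\le C\log q$. This proves
Theorem~\ref{thm:graphs}(a).

\subsection{Cayley graphs}\label{sec:examples:cayley}

A vertex-transitive graph has no distinguished point at which to attach a tail. We create a
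buffer by letting a lamplighter temporarily protect one of several large lamps. With the
usual generators, the lamplighter can change only the lamp at its own position. We reverse
this rule, and allow it to change every lamp \emph{except} that one. A given lamp is then
accessible most of the time, which is what keeps the curvature positive.

\begin{example}[A lamplighter Cayley graph]\label{ex:cayley}
Let $m\ge1$ and $q=3m$. The vertices are the triples
\[
  (\eta,i,\zeta)\in\bZ_q^{\bZ_7}\times\bZ_7\times\bZ_m .
\]
A \emph{position edge} changes the pair $(i,\zeta)$ arbitrarily and keeps $\eta$ fixed. A
\emph{lamp edge} changes one coordinate $\eta_j$ with $j\ne i$, and nothing else. This is
the Cayley graph of $(\bZ_q\wr\bZ_7)\times\bZ_m$ whose generators are the non-identity
elements $(0,i,\zeta)$ and the elements $(a e_j,0,0)$ with $a\ne0$ and $j\ne0$. Its degree
is $d=(7m-1)+6(q-1)=25m-7$.
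\end{example}

\begin{proposition}[A lamplighter Cayley graph]\label{prop:cayley}
The lazy simple random walk on the graph in Example~\ref{ex:cayley} has curvature at least
$\frac1{50}$. If $\log q\ge13$, then
\[
  \delta\le\frac{\log7}{\log(7q)},\qquad
  \rho_0\le\frac{2(\log\log q+6)}{\log q}.
\]
\end{proposition}

\begin{proof}
\textbf{Lower bound on the curvature.} Consider a lamp edge that changes $\eta_j$. It lies
in a clique of size $q$. Match identical changes of the other lamps, which score $0$. Also
match identical changes of position. These score $0$ unless the new value of $i$ is $j$,
which happens for $m$ moves. After such a move the two vertices are at distance at most $3$:
step away from $j$, change $\eta_j$, and step back. The total score is at least $q-2m=m$.

Now consider a position edge from $(i,\zeta)$ to $(i',\zeta')$. It lies in a clique of size
$7m$. Match identical changes of the lamps $j\notin\{i,i'\}$, which score $0$. At most $q-1$
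neighbors of each endpoint remain unmatched. The total score is at least $7m-2(q-1)\ge m$.

By \eqref{eq:score}, the curvature is at least $m/(2d)\ge\frac1{50}$.

\textbf{Upper bound on $\delta$.} Partition the vertices into
\[
  B_1=\{\eta_0\ne0\},\qquad B_2=\{\eta_0=0,\ i\ne0\},\qquad B_3=\{\eta_0=0,\ i=0\}.
\]
Then $\pi(B_2)=6/(7q)$ and $\pi(B_3)=1/(7q)$, and there is no edge between $B_3$ and $B_1$.
These sets play the roles of the three states in \cite{Mun23,CCGP24}. Let $\nu$ be uniform
on $B_3$. Then $D(\nu\|\pi)=\log(7q)$. The measure $\nu P$ is supported on $B_2\cup B_3$,
which has probability $1/q$, so $D(\nu P\|\pi)\ge\log q$. Hence
$\delta\le\log7/\log(7q)$.

\textbf{Upper bound on $\rho_0$.} Let $f$ take the values $1/q$, $1$ and $\log q$ on $B_1$,
$B_2$ and $B_3$, respectively. Then
\[
  \cE(f,\log f)\le\pi(B_3)\log q\,\log\log q+\pi(B_2)\log q
  =\frac{\log q}{7q}\,(\log\log q+6).
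\]
We have $\pi[f\one_{B_3}]=\frac{\log q}{7q}$, while
$\pi[f\one_{B_1\cup B_2}]\le\frac{13}{7q}$. So $B_3$ carries at least half of the mass of
$f\pi$. By \eqref{eq:dpi},
\[
  \Ent(f)\ge\frac{\log q}{7q}\Big(\frac12\log(7q)-\log2\Big)
  \ge\frac{\log q}{7q}\cdot\frac{\log q}2 .
\]
Dividing gives the bound on $\rho_0$.
\end{proof}

Letting $m\to\infty$ proves Theorem~\ref{thm:graphs}(b).

\section{Comments on previous works and remaining questions}\label{sec:comments}

\subsection{Sources of the arguments}

The first counterexamples to both conjectures are due to M\"unch \cite{Mun23,Mun25}, and the
test function in Proposition~\ref{prop:cayley} is the one from \cite{Mun23}. Its use
alongside the one-step computation for $\delta$ follows \cite{CCGP24}. Salez, Tikhomirov and
Youssef \cite{STY23} showed that lamplighter chains with the usual generators have small
modified log-Sobolev constants. What is added in Examples~\ref{ex:tail}
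and~\ref{ex:cayley} is a way to keep the curvature positive for the graph distance while all
edges have the same weight. We know of no earlier counterexample in either class.

The idea of alternating a step of the chain with an extremal Lipschitz extension comes from
Hua and M\"unch \cite{HM24} and from the Laplacian separation principle of \cite{Mun23}.
There the Laplacian is prescribed to be constant on a set, and the resulting isoperimetric
estimates lose a power of $p$. In Lemma~\ref{lem:barrier} we prescribe it to equal
$\kappa f$ instead. This makes $f$ non-negative and allows its mean to be bounded by the
Dirichlet eigenvalue through Lemma~\ref{lem:TI}. Together with the exponential test function
in the proof of Proposition~\ref{prop:FK}, this gives the optimal dependence on both
$\kappa$ and $p$.

\subsection{What is not settled}

Three points are outside the results above.
\begin{enumerate}
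\item[(1)] We do not decide the Salez--Youssef conjecture for Cayley graphs.
Example~\ref{ex:cayley} has $\rho$ of order $1/\log d$, which is consistent with it, and
Example~\ref{ex:tail} is not vertex-transitive.
\item[(2)] Theorems~\ref{thm:lower} and~\ref{thm:optimal} determine the worst case of $\rho$
for all small $\kappa$ and $p$, but that of $\alpha$, $\delta$ and $\rho_0$ only for
$p\ge e^{-1/\kappa}$. At constant curvature, our upper and lower bounds on $\rho_0$ differ
by a factor $\log\log d$.
\item[(3)] Among unweighted graphs we show that Theorem~\ref{thm:lower} is optimal only for
large degree, namely for $q\ge n$ in Example~\ref{ex:tail}. As a function of the degree
alone, the largest possible value of $\kappa/\rho$ lies between $c\sqrt d$ and $Cd$.
\end{enumerate}

\end{document}
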